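# A short proof of the Lebesgue–von Neumann–Wold decomposition of an isometric tuple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy proved that an absolutely continuous isometric $n$-tuple, $n\ge2$, generates a weakly closed algebra isomorphic to the noncommutative analytic Toeplitz algebra. From this he deduced a Lebesgue–von Neumann–Wold decomposition for all isometric tuples. We give a short Hilbert space proof of these results. It rests on a dichotomy for a nonzero operator intertwining the tuple with the shift. If its range is closed, the Wold decomposition supplies a wandering vector. If its range is not closed, the approximate kernel of its adjoint supplies the almost orthogonal vectors needed to construct one. Kennedy's earlier wandering vector theorem and the Davidson–Katsoulis–Pitts structure theorem are recovered along the way.

## 1. Introduction

### The theorem

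An *isometric $n$-tuple* on a Hilbert space $H$ is a tuple $S=(S_1,\dots,S_n)$ with $S_i^*S_j=\delta_{ij}I$. It is *unitary* if also $\sum_i S_iS_i^*=I$. Throughout, $n\ge2$; for $n=1$ the decomposition is classical. We write $W(S)$ for the weakly closed unital algebra generated by $S$, and $W^*(S)$ for the von Neumann algebra.

For a word $w=i_1\cdots i_k$ in the letters $1,\dots,n$, put $|w|=k$ and $S_w=S_{i_1}\cdots S_{i_k}$, with $S_\varnothing=I$. Let $[x]$ be the closed span of the vectors $S_wx$. The vector $x$ is *wandering* if these vectors are orthonormal.

Let $F$ be the Hilbert space with an orthonormal basis $(\xi_w)$ indexed by the words. Define $L_i\xi_w=\xi_{iw}$ and $\mathcal L_n=W(L)$. A *shift* is a tuple unitarily equivalent to a multiple $L^{(\alpha)}$ of $L$. Following [K2], we call $S$

- *absolutely continuous* if there is a weak-\* continuous unital homomorphism $\Phi:\mathcal L_n\to B(H)$ with $\Phi(L_i)=S_i$;
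- *analytic* if the algebra $W(S)$ is isomorphic to $\mathcal L_n$;
- *singular* if it has no absolutely continuous restriction to a nonzero invariant subspace;
- of *dilation type* if it has no nonzero direct summand that is absolutely continuous or singular.

**Main Theorem** (Kennedy). *Let $S$ be an isometric $n$-tuple on $H\neq0$, with $n\ge2$.*

**(A)** *$S$ is absolutely continuous if and only if it is analytic. In that case the wandering vectors span $H$, and $\Phi$ is a completely isometric isomorphism and a weak-\* homeomorphism of $\mathcal L_n$ onto $W(S)$.*

**(B)** *$S$ is singular if and only if it has no wandering vector, if and only if $W(S)$ is a von Neumann algebra.*

**(C)** *There is a unique decomposition*
$$S=S^{\rm u}\oplus S^{\rm a}\oplus S^{\rm s}\oplus S^{\rm d}\quad\text{on}\quad H=H_{\rm u}\oplus H_{\rm a}\oplus H_{\rm s}\oplus H_{\rm d}$$
*in which $S^{\rm u}\cong L^{(\alpha)}$ is a shift, and $S^{\rm a},S^{\rm s},S^{\rm d}$ are unitary tuples that are respectively absolutely continuous, singular and of dilation type.*

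**(D)** *There is a projection $P_{\rm d}$ on $H_{\rm d}$ whose range is coinvariant and cyclic for $S^{\rm d}$, and on whose kernel $S^{\rm d}$ is a shift $L^{(\beta)}$, with $\beta\ge1$ if $H_{\rm d}\ne0$. The algebra $W(S)$ consists of the operators*
$$B^{(\alpha)}\oplus\Phi_{\rm a}(B)\oplus A_{\rm s}\oplus\big(A_{\rm d}P_{\rm d}+B^{(\beta)}P_{\rm d}^\perp\big),$$
*where $B\in\mathcal L_n$, $A_{\rm s}\in W^*(S^{\rm s})$, $A_{\rm d}\in W^*(S^{\rm d})$, and $\Phi_{\rm a}$ is the homomorphism associated with $S^{\rm a}$. Moreover,*
$$W^*(S)=B(F)^{(\alpha)}\oplus W^*(S^{\rm a})\oplus W^*(S^{\rm s})\oplus W^*(S^{\rm d}).$$

Part (D) makes precise the last theorem in the arXiv version of [K2]: the same $B$ occurs in all three analytic positions, and the summand $W^*(S^{\rm a})$ has to be included.

### Previous work

Davidson, Katsoulis and Pitts [DKP] found the block triangular structure of $W(S)$. Davidson, Li and Pitts [DLP] introduced absolute continuity and related it to operators intertwining $L$ and $S$. Davidson and Yang [DY] showed that the infinite ampliation of an absolutely continuous tuple is analytic. Kennedy proved in [K1] that analytic tuples have wandering vectors, and proved the Main Theorem in [K2].

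The difficult implication is that absolute continuity implies analyticity. The proof in [K2] starts from [DY] and extends $\Phi$ to the weak-\* closure of $\mathcal L_n+\mathcal L_n^*$. It then establishes the predual factorization property $\mathcal X_{0,1}$ through eleven lemmas, which include a Dirichlet kernel estimate of Bercovici [Be]. Dual algebra theory [BFP] gives analyticity, and the structure theorem of [DKP] gives the rest.

I know of no other proof. Muhly and Solel [MS] generalize the theory of [DLP] to $W^*$-correspondences. Davidson, Dor-On and Li [DDL] extend Kennedy's theorems to directed graphs by reducing the wandering vector problem to the case he treated. Jury and Martin [JM] use his decomposition as an input.

### What is new

The contribution is the proof. It uses no Toeplitz operator system, predual factorization property or harmonic analysis, and it assumes no result from the papers just cited. The difficult implication is reduced to two elementary lemmas and an iteration, all in Section 3.

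Like Kennedy's proof, ours uses successive approximation in the manner of S. Brown [Br]. The obstacle in such a scheme is a cross term between the old approximation and the new correction. In general that term cannot be made small in $\ell^2$ norm, and the Dirichlet kernel argument in [K2] serves to make it small in the weaker predual norm. The new observation is that it *can* be made small in $\ell^2$ norm unless the current intertwiner has closed range, and in that case a wandering vector already exists.

Several supporting ideas are borrowed, and are reproved here in full.

- The use of the words $1^m2$ to produce almost wandering vectors comes from [K1, Lemma 4.5].
- Lemma 1 extends the bounded-below case in [DLP, Theorem 2.8].
- The last paragraph of the proof of Theorem 3 follows [DLP, Lemma 3.2].
- The direct sum argument in Proposition 5 follows [DKP, Theorem 1.6] and [DLP, Theorem 2.7].

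Property $\mathcal X_{0,1}$ is bypassed, and we do not reprove it or the associated hyperreflexivity estimate.

## 2. Preliminaries

Besides textbook functional analysis, we use three standard facts. Section 3 needs only the first.

**(F1) Wold decomposition** [P1]. Every invariant subspace $M$ of an isometric tuple $S$ is uniquely an orthogonal sum $M'\oplus M''$ of invariant subspaces such that $S|_{M'}$ is a shift and $S|_{M''}$ is unitary.

The *shift part* $M'$ is spanned by wandering vectors. The *unitary part* satisfies $M''=\bigoplus_i S_iM''$. Hence $M''$ reduces $S$ on the whole of $H$, and
$$\|h\|^2=\sum_{|v|=m}\|S_v^*h\|^2\qquad(h\in M'',\ m\ge0).\tag{1}$$

**(F2) Von Neumann inequality** [P2]. For every noncommutative polynomial $p$ with matrix coefficients, $\|p(S)\|\le\|p(L)\|$.

**(F3) Cesàro means** [DP]. If $B\in\mathcal L_n$ and $B\xi_\varnothing=\sum b_w\xi_w$, then the operators
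$$p_k(L)=\sum_{|w|<k}\Big(1-\frac{|w|}{k}\Big)b_wL_w$$
converge strongly to $B$. The maps $B\mapsto p_k(L)$ are completely contractive.

By (F3), the homomorphism $\Phi$ of an absolutely continuous tuple is unique. Also by (F3), $\mathcal L_n$ embeds in the algebra of formal power series in $n$ noncommuting variables, so its only idempotents are $0$ and $I$.

### Bessel vectors

Call $x\in H$ a *Bessel vector* if $\xi_w\mapsto S_wx$ extends to a bounded operator $T_x:F\to H$. In that case
$$T_xL_i=S_iT_x,\qquad T_x^*y=\sum_w\langle y,S_wx\rangle\,\xi_w,\qquad \overline{\operatorname{ran}T_x}=[x].$$
The following properties are immediate.

- The Bessel vectors form a linear subspace, not necessarily closed, and $T_x$ is linear in $x$.
- If $x$ is Bessel then so is $S_vx$, because $S_wS_vx=T_x\xi_{wv}$.
- Wandering vectors are Bessel, and $x$ is wandering exactly when $T_x$ is an isometry.
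- If $V$ is another isometric tuple and $X$ is bounded with $XV_i=S_iX$, then $X$ maps Bessel vectors of $V$ to Bessel vectors of $S$, since $T_{Xx}=XT_x$.

From now on, $E$ denotes the closed span of the wandering vectors of $S$, and $P$ is the projection onto $E^\perp$.

## 3. Bessel vectors lie in the span of the wandering vectors

**Lemma 1** (closed range). *If $x$ is Bessel and $T_x$ has closed range, then $[x]\subseteq E$.*

*Proof.* Since the range is closed, there is $c>0$ with $\|T_x^*g\|\ge c\|g\|$ for all $g\in[x]$. Let $h$ belong to the unitary part of $[x]$. Every $S_v^*h$ lies in $[x]$, so (1) gives
$$c^2\|h\|^2\le\sum_{|v|=m}\|T_x^*S_v^*h\|^2=\sum_{|w|\ge m}|\langle h,S_wx\rangle|^2 .$$
The right side is the tail of a convergent series, so $h=0$. Thus $[x]$ equals its shift part. ∎

**Lemma 2** (non-closed range). *Suppose that $x$ is Bessel and that $T_x$ does not have closed range. For each $y\in H$ there are Bessel unit vectors $u_1,u_2,\dots$ such that, for every finitely supported $p\in F$,*
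$$T_{u_k}^*y\to0,\qquad T_x^*T_{u_k}p\to0,\qquad T_{u_k}^*T_{u_k}p\to p$$
*in norm.*

*Proof.* The isometries $S_{1^j2}=S_1^jS_2$, $j\ge0$, have orthogonal ranges. Hence
$$q(h)=\|T_x^*h\|^2+\sum_{j\ge0}|\langle x,S_{1^j2}h\rangle|^2$$
is a bounded quadratic form on $H$. We first show that it takes arbitrarily small values on Bessel unit vectors.

By the closed range theorem, $T_x^*[x]=\operatorname{ran}T_x^*$ is not closed. So $T_x^*$ is not bounded below on any closed subspace of finite codimension in $[x]$. We can therefore choose an orthonormal sequence $(h_l)$ in $[x]$ with $T_x^*h_l\to0$. The doubly indexed family $(S_{1^j2}h_l)_{j,l}$ is orthonormal, so
$$\sum_l\sum_j|\langle x,S_{1^j2}h_l\rangle|^2\le\|x\|^2 .$$
It follows that $q(h_l)\to0$. Since $q$ is continuous and Bessel vectors are dense in $[x]$, the claim follows.

Fix $k$, and choose a Bessel unit vector $h$ with $q(h)<1/k$. Then choose $m\ge k$ so large that
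$$\tau(g):=\sum_{|b|>m}|\langle g,S_bh\rangle|^2<\frac1k\qquad\text{for }g=x,\ y,\ h .$$
Put $v=1^m2$ and $u=u_k=S_vh$, which is a Bessel unit vector. By linearity in $p$, it suffices to prove the following estimates for all words $a$ with $|a|\le k$:
$$\|T_u^*y\|^2\le\tau(y),\tag{2}$$
$$\|T_x^*T_u\xi_a\|^2\le q(h)+\tau(x),\tag{3}$$
$$\|T_u^*T_u\xi_a-\xi_a\|^2\le\tau(h).\tag{4}$$
We use the fact that $S_c$ and $S_d$ have orthogonal ranges unless one of the words $c,d$ is a prefix of the other.

*Proof of (2).* The left side is $\sum_w|\langle y,S_{wv}h\rangle|^2$, and $|wv|>m$.

*Proof of (3).* The left side is $\sum_w|\langle S_{av}h,S_wx\rangle|^2$. The words of the form $w=avb$ contribute $\sum_b|\langle h,S_bx\rangle|^2=\|T_x^*h\|^2$. Every other nonzero term has $av=wb$ for a nonempty word $b$, and equals $|\langle S_bh,x\rangle|^2$. Distinct $w$ give distinct $b$. Such a suffix $b$ of $a1^m2$ either has the form $1^j2$ or has length greater than $m$. This proves (3).

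*Proof of (4).* The coefficient of $\xi_w$ in $T_u^*T_u\xi_a$ is $\langle S_{av}h,S_{wv}h\rangle$, which equals $1$ when $w=a$. For $w\ne a$ it vanishes unless one of $av,wv$ is a proper prefix of the other.

If $cv$ is a proper prefix of $dv$, then it is a prefix of $d1^m$ that ends in the letter $2$, so it is a prefix of $d$. Since $|a|\le m<|wv|$, the word $wv$ cannot be a proper prefix of $av$. The only remaining possibility is $w=avb$ for some word $b$, and then the coefficient is $\langle h,S_{bv}h\rangle$. Summing the squared moduli over $b$ gives (4). ∎

**Theorem 3.** *Every Bessel vector lies in $E$. Thus $E$ is the closure of the space of Bessel vectors, and in particular it is invariant.*

*Proof.* Let $x_0\ne0$ be Bessel. We first show that $S$ has a wandering vector. Suppose it has none. By Lemma 1, Lemma 2 then applies to every nonzero Bessel vector.

Starting from $x_0$ and $y_0=0$, we construct nonzero Bessel vectors $x_j$ and vectors $y_j$ such that
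$$\|\xi_\varnothing-T_{x_j}^*y_j\|\le4^{-j},\qquad\|x_{j+1}-x_j\|\le2^{-j},\qquad\|y_{j+1}-y_j\|\le2^{1-j}.\tag{5}$$
The first inequality holds for $j=0$. Given $x_j$ and $y_j$, put $r=2^{-j}$ and $e=\xi_\varnothing-T_{x_j}^*y_j$. Truncate $e$ to obtain a finitely supported $p$ with $\|p\|\le r^2$ and $\|e-p\|<r^2/4$. Take $(u_k)$ from Lemma 2 for the pair $x_j,y_j$, and set
$$x'=x_j+ru_k,\qquad y'=y_j+r^{-1}T_{u_k}p .$$
As $k\to\infty$,
$$\xi_\varnothing-T_{x'}^*y'=e-rT_{u_k}^*y_j-r^{-1}T_{x_j}^*T_{u_k}p-T_{u_k}^*T_{u_k}p\ \longrightarrow\ e-p$$
and
$$\|y'-y_j\|^2=r^{-2}\langle T_{u_k}^*T_{u_k}p,p\rangle\ \longrightarrow\ r^{-2}\|p\|^2\le r^2 .$$
For large $k$ we may therefore take $x_{j+1}=x'$ and $y_{j+1}=y'$. Here $x'\neq0$, because $\|\xi_\varnothing-T_{x'}^*y'\|<1$.

By (5), the limits $x=\lim x_j$ and $y=\lim y_j$ exist, and
$$\langle y,S_wx\rangle=\lim_j\langle T_{x_j}^*y_j,\xi_w\rangle=\delta_{w,\varnothing}.$$
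Let $z$ be the projection of $y$ onto $[x]$. Then $\langle z,S_wx\rangle=\delta_{w,\varnothing}$ as well. So $z\ne0$, and $z$ is orthogonal to $S_w[x]$ for every $w\ne\varnothing$. In particular $z\perp S_wz$ for these $w$. Thus $z/\|z\|$ is wandering, a contradiction.

Now let $z$ be any wandering vector, and choose $\varepsilon>0$ with $\varepsilon\|T_{x_0}\|<1$. Since $T_z$ is an isometry, $T_{z+\varepsilon x_0}=T_z+\varepsilon T_{x_0}$ is bounded below. Lemma 1 gives $z+\varepsilon x_0\in E$, so $x_0\in E$. ∎

## 4. The algebra $W(S)$

**Proposition 4.** *The restriction $S|_E$ is absolutely continuous. If $E\ne0$, its homomorphism $\Phi_E$ is a completely isometric isomorphism and a weak-\* homeomorphism of $\mathcal L_n$ onto $W(S|_E)$.*

*Proof.* We may assume that $H=E\ne0$, so that the Bessel vectors are dense. Let $B\in\mathcal L_n$ have Cesàro means $p_k(L)$. By (F2) and (F3), $\|p_k(S)\|\le\|B\|$. For each Bessel vector $x$, the operators $p_k(S)T_x=T_xp_k(L)$ converge strongly to $T_xB$. Hence $p_k(S)$ converges strongly to an operator $\Phi_E(B)\in W(S)$, which is determined by
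$$\Phi_E(B)T_x=T_xB\qquad\text{for all Bessel }x.\tag{6}$$
By (6), $\Phi_E$ is a unital homomorphism sending $L_i$ to $S_i$. By (F2) and (F3), it is completely contractive.

For Bessel $x$ and arbitrary $y$, the functional
$$B\mapsto\langle\Phi_E(B)x,y\rangle=\langle B\xi_\varnothing,T_x^*y\rangle$$
is weak-\* continuous. The vector functionals given by such pairs $x,y$ span a norm dense subspace of the predual of $B(H)$. As $\Phi_E$ is bounded, it is weak-\* continuous.

Fix a wandering vector $z$ and put $\Psi(A)=T_z^*AT_z$. This map is completely contractive, and it is continuous for both the weak operator and the weak-\* topologies. By (6), $\Psi\Phi_E$ is the identity on $\mathcal L_n$.

It remains to show that $\Phi_E$ is onto. Let $A\in W(S)$ be the weak limit of a net of polynomials $p_\lambda(S)$. Then $p_\lambda(L)=\Psi(p_\lambda(S))$ converges weakly to $B:=\Psi(A)$, so $B\in\mathcal L_n$. Passing to the limit in $p_\lambda(S)T_x=T_xp_\lambda(L)$ gives $AT_x=T_xB$ for every Bessel $x$. By (6), $A=\Phi_E(B)$. ∎

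**Proposition 5.** *For an invariant subspace $N$, the restriction $S|_N$ is absolutely continuous if and only if $N\subseteq E$.*

*Proof.* If $N\subseteq E$, restrict the operators $\Phi_E(B)\in W(S|_E)$ to $N$.

Conversely, suppose $S|_N$ is absolutely continuous, with homomorphism $\Phi$, and let $x\in N$. The functional $B\mapsto\langle\Phi(B)x,x\rangle$ is weak-\* continuous, so it has the form $\langle B^{(\infty)}\zeta,\eta\rangle$ with $\zeta,\eta\in F^{(\infty)}$. Let $V=S\oplus L^{(\infty)}$, and let $M=[x\oplus\zeta]$ be the cyclic subspace for $V$. By the choice of $\zeta$ and $\eta$, the vector $x\oplus(-\eta)$ is orthogonal to $M$.

Let $h\oplus\omega$ lie in the unitary part $M''$. By (1),
$$\|h\|^2+\|\omega\|^2\le\|h\|^2+\sum_{|v|=m}\big\|(L_v^{(\infty)})^*\omega\big\|^2 .$$
The last sum tends to $0$ as $m\to\infty$, so $\omega=0$. Therefore
$$\langle h\oplus0,\,x\oplus\zeta\rangle=\langle h\oplus0,\,x\oplus(-\eta)\rangle=0 .$$
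Thus the reducing subspace $M''$ is orthogonal to $x\oplus\zeta$, and hence to all of $M$. So $M''=0$, and $M$ is spanned by wandering vectors of $V$. Their first coordinates are Bessel vectors of $S$, and $x$ lies in the closed span of these coordinates. By Theorem 3, $x\in E$. ∎

The next result is the structure theorem of [DKP], with its projection identified as in [K1].

**Proposition 6.** *The projection $P$ belongs to $W(S)$, and*
$$W(S)=W^*(S)P+\Phi_E(\mathcal L_n)P^\perp .$$

*Proof.* Every operator in $W^*(S)'$ maps Bessel vectors to Bessel vectors, and so leaves $E$ invariant. By the double commutant theorem, $P\in W^*(S)$.

Let $A\in W^*(S)P$ and $\mathbf x\in H^{(k)}$, with $k$ finite. Apply (F1) to the cyclic subspace $M=[\mathbf x]$ of $S^{(k)}$. The unitary part $M''$ reduces $S^{(k)}$, so it is invariant under $A^{(k)}$. The shift part $M'$ is spanned by wandering vectors of $S^{(k)}$, whose coordinates are Bessel for $S$. So $M'\subseteq E^{(k)}$ and $A^{(k)}M'=0$. Hence $A^{(k)}\mathbf x\in[\mathbf x]$. As $k$ and $\mathbf x$ are arbitrary, $A$ lies in the strong closure of the polynomials in $S$.

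Thus $W^*(S)P\subseteq W(S)$, and in particular $P\in W(S)$. It follows that $\Phi_E(B)P^\perp$, being the strong limit of the operators $p_k(S)P^\perp$, also lies in $W(S)$.

Conversely, if $A\in W(S)$, then $A=AP+AP^\perp$, and $A|_E$ lies in $W(S|_E)=\Phi_E(\mathcal L_n)$. ∎

## 5. Proof of the Main Theorem

**(A)** By Proposition 5, $S$ is absolutely continuous exactly when $E=H$. In that case Proposition 4 gives all the stated conclusions.

Conversely, suppose $W(S)$ is isomorphic to $\mathcal L_n$. Its only idempotents are then $0$ and $I$, so $P\in\{0,I\}$ by Proposition 6. If $P=I$, then $W(S)=W^*(S)$ contains the nontrivial projection $S_1S_1^*$, which is impossible. So $P=0$ and $E=H$.

**(B)** By Proposition 5, $S$ is singular exactly when $E=0$. In that case $W(S)=W^*(S)$ by Proposition 6.

If instead $S$ has a wandering vector $z$, then every operator in $W(S)$ maps $S_1z$ into $[S_1z]$, which is orthogonal to $z$. Since $S_1^*S_1z=z$, we have $S_1^*\notin W(S)$.

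**(C)** The projection onto a reducing subspace $N$ commutes with $P$, so $N=(N\cap E)\oplus(N\cap E^\perp)$. By Proposition 5,
$$S|_N\text{ is absolutely continuous}\iff N\subseteq E,\qquad S|_N\text{ is singular}\iff N\subseteq E^\perp.\tag{7}$$

Let $H_{\rm c}$ and $H_{\rm s}$ be the largest reducing subspaces contained in $E$ and in $E^\perp$ respectively. Let $H_{\rm u}$ be the shift part of $H$, which is contained in $H_{\rm c}$. Put
$$H_{\rm a}=H_{\rm c}\ominus H_{\rm u},\qquad H_{\rm d}=(H_{\rm c}\oplus H_{\rm s})^\perp .$$
By (7), the four summands have the required types. The last three are unitary because they are summands of the unitary part of $H$.

Every unitary in $W^*(S)'$ preserves $E$, $E^\perp$ and $H_{\rm u}$, and permutes the reducing subspaces. It therefore preserves each of the four subspaces. Hence the four projections lie in the centre of $W^*(S)$.

For uniqueness, let $H=N_{\rm u}\oplus N_{\rm a}\oplus N_{\rm s}\oplus N_{\rm d}$ be another such decomposition. Then $N_{\rm u}=H_{\rm u}$ by (F1), and (7) gives $N_{\rm a}\subseteq H_{\rm a}$ and $N_{\rm s}\subseteq H_{\rm s}$. The projection onto $N_{\rm d}$ commutes with the four central projections, and $N_{\rm d}\cap H_{\rm c}=N_{\rm d}\cap H_{\rm s}=0$ by (7). So $N_{\rm d}\subseteq H_{\rm d}$. Both decompositions exhaust $H$, so all these inclusions are equalities.

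**(D)** Put $E_{\rm d}=E\cap H_{\rm d}$, so that $E=H_{\rm u}\oplus H_{\rm a}\oplus E_{\rm d}$. Let $P_{\rm d}$ be the projection of $H_{\rm d}$ onto the coinvariant subspace $C=H_{\rm d}\ominus E_{\rm d}$.

By the maximality of $H_{\rm c}$, the subspace $E_{\rm d}$ contains no nonzero reducing subspace. Its unitary part is therefore zero, so $S|_{E_{\rm d}}$ is a shift $L^{(\beta)}$. If $\beta=0$, then $H_{\rm d}\subseteq E^\perp$, and $H_{\rm d}=0$ by the maximality of $H_{\rm s}$.

Since $C$ is coinvariant, the closed span of the subspaces $S_wC$ reduces $S$. Its orthogonal complement in $H_{\rm d}$ is a reducing subspace contained in $E_{\rm d}$, and so is zero. Thus $C$ is cyclic for $S^{\rm d}$. In other words, $S^{\rm d}$ is the minimal isometric dilation of its compression to $C$.

The algebra $W^*(L)$ contains the matrix units $L_v\big(I-\sum_iL_iL_i^*\big)L_w^*$, so it equals $B(F)$. The formula for $W^*(S)$ now follows from the centrality of the four projections. Finally,
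$$P=0\oplus0\oplus I\oplus P_{\rm d},\qquad\Phi_E(B)=B^{(\alpha)}\oplus\Phi_{\rm a}(B)\oplus B^{(\beta)},$$
where the second identity holds by the uniqueness of $\Phi_E$. Substituting these into Proposition 6 gives the description of $W(S)$. ∎
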